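\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\newtheorem*{thma}{Theorem~A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{{\restriction}}

\title{The Halpern-L\"auchli theorem can fail at a supercompact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrington's forcing proof of the Halpern-L\"auchli theorem extends to trees of uncountable height $\kappa$, provided that $\kappa$ remains measurable after Cohen subsets of $\kappa$ are added. We show that this proviso cannot be dropped. We construct a model with a supercompact cardinal in which the theorem fails at every inaccessible cardinal, both for two trees and countably many colors and for three trees and two colors. For each Mahlo cardinal $\kappa$ of this model, there is a $\kappa$-coloring of the level product of three copies of ${}^{<\kappa}2$ which takes every color on every product of perfect subtrees.
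\end{abstract}

\maketitle

\section{Introduction}

\let\thefootnote\relax\footnote{2020 Mathematics Subject Classification. Primary: 03E02. Secondary: 03E35, 03E55.}
\let\thefootnote\relax\footnote{Keywords: Halpern-L\"auchli theorem, supercompact cardinals, strategic closure, partition relations}

The Halpern-L\"auchli theorem \cite{hl} says that any finite coloring of the level product of finitely many finitely branching trees of height $\omega$ is constant on the level product of suitable strong subtrees. Harrington found a short proof using the poset for adding many Cohen reals (see \cite{tf}). Lambie-Hanson and Zucker \cite{lz} separated that proof into two steps. Cohen forcing yields a partition principle for products of Polish spaces, from which the theorem follows easily. Shoenfield absoluteness then returns the theorem to the ground model. Their intermediate principle is not provable in $\ZFC$, but the theorem is, so at height $\omega$ the forcing is only a convenience.

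At uncountable heights the second step is unavailable. For an inaccessible cardinal $\kappa$, let $\HL(d,\sigma,\kappa)$ denote the Halpern-L\"auchli theorem for $d$ trees of height $\kappa$ and $\sigma$ colors (Definition~\ref{Def:HL}). Shelah \cite{shelah} adapted Harrington's argument to such trees, and the method was developed by D\v{z}amonja, Larson and Mitchell \cite{dlm}, by Dobrinen and Hathaway \cite{dh1,dh2}, and by Zhang \cite{zhang}. It gives $\HL(d,\sigma,\kappa)$ for all $d<\omega$ and $\sigma<\kappa$ if $\kappa$ is measurable after the addition of sufficiently many Cohen subsets of $\kappa$. This holds, for instance, if $\kappa$ is supercompact and indestructible in the sense of Laver \cite{laver}. For one tree no such hypothesis is needed \cite{zhang,ds}. For two or more trees, these papers leave open whether the statement is simply a theorem of $\ZFC$ when $\kappa$ is weakly compact, measurable or supercompact. Our main result shows that it is not.

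\begin{thma}
Assume $\GCH$. Suppose that $\kappa$ is supercompact and that there is no inaccessible cardinal above $\kappa$. Then there is a cofinality-preserving forcing extension in which $\GCH$ holds, $\kappa$ is supercompact, and the following are true.
\begin{enumerate}
\item $\HL(2,\omega,\zeta)$ and $\HL(3,2,\zeta)$ fail for every inaccessible cardinal $\zeta$.
\item For every Mahlo cardinal $\zeta$ there is $c\colon\bigcup_{\alpha<\zeta}({}^\alpha2)^2\to\omega$ such that, for all perfect trees $P_0,P_1\subseteq{}^{<\zeta}2$, the set $c[P_0(\alpha)\times P_1(\alpha)]$ is infinite for all sufficiently large $\alpha<\zeta$.
\item For every Mahlo cardinal $\zeta$ there is $c\colon\bigcup_{\alpha<\zeta}({}^\alpha2)^3\to\zeta$ such that, for all perfect trees $P_0,P_1,P_2\subseteq{}^{<\zeta}2$, each $\tau<\zeta$ belongs to $c[P_0(\alpha)\times P_1(\alpha)\times P_2(\alpha)]$ for all sufficiently large $\alpha<\zeta$.
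\end{enumerate}
\end{thma}

The hypotheses can be arranged from any model with a supercompact cardinal, by forcing $\GCH$ \cite{menas} and cutting off the universe at the next inaccessible, if there is one. So, relative to a supercompact cardinal, the Halpern-L\"auchli theorem at a supercompact cardinal is independent of $\ZFC$. Failure for $d$ trees implies failure for more trees, so the only case not decided by Theorem~A is that of two trees and finitely many colors.

We know of two earlier negative results in this area. Dobrinen and Shelah \cite{ds} refute certain variants of the theorem at inaccessible cardinals which are not Mahlo and, in $L$, at those which are not weakly compact. Hajnal and Komj\'ath \cite{hk} use a small forcing to add an order type for which a Ramsey theorem for pairs fails in every linear order. Small forcing, however, preserves $\HL(d,\sigma,\kappa)$ \cite{dh2}. Neither result gives a failure of $\HL(d,\sigma,\kappa)$ at a weakly compact cardinal.

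Our colorings are read off from what we call \emph{revealing functions}. Such a function assigns a finite set of ordinals to each pair of nodes on one level. Whenever two large sets of nodes have split completely by level $\delta$, some pair taken from them must be assigned a set containing $\delta$. Under $\GCH$, an induction produces revealing functions at every level which is not inaccessible, given those below it. This step enumerates the initial segments of a well-ordering, a device of Sierpi\'nski which also underlies the lower bounds on the continuum in \cite{lz}. As in \cite[Proposition 4.3]{lz}, passing from infinitely many colors to two costs an extra tree. The main work is at inaccessible levels. There we add a revealing function by a poset which is strategically closed, much as the usual poset for adding a square sequence is, and which nevertheless has master conditions in the sense of Silver.

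Section~\ref{Sec:prelim} fixes terminology. In Section~\ref{Sec:reveal} we introduce revealing functions, derive the colorings, and treat the levels which are not inaccessible. Section~\ref{Sec:systems} studies small approximations to a revealing function, and Section~\ref{Sec:forcing} assembles them into a forcing. In Section~\ref{Sec:iteration} we iterate this forcing and prove Theorem~A. Section~\ref{Sec:rationals} gives an application to saturated linear orders and two questions.

\section{Preliminaries}\label{Sec:prelim}

\subsection{Notation}

We write ${}^\alpha2$ for the set of functions from $\alpha$ to $2$, and ${}^{<\alpha}2$ for $\bigcup_{\beta<\alpha}{}^\beta2$. Ideals are allowed to be improper. Consider the game in which two players build a decreasing sequence of length $\tau$ in a poset, the second player moving at all even stages, including limits. The poset is \emph{$\tau$-strategically closed} if the second player has a strategy which always leaves her a legal move. It is \emph{${<}\zeta$-strategically closed} if this holds for each $\tau<\zeta$ separately. In that case any fewer than $\zeta$ dense open sets have dense intersection. For iterated forcing and the lifting of embeddings we follow \cite{cummings}.

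\subsection{Trees of uncountable height}

Let $\delta$ be an uncountable regular cardinal. A nonempty, downward closed set $P\subseteq{}^{<\delta}2$ is a \emph{perfect tree} if every node of $P$ has incomparable extensions in $P$ and $P$ is closed under unions of chains of size less than $\delta$. We write $P(\alpha)$ for $P\cap{}^\alpha2$. A perfect tree has $2^\delta$ branches, where by a branch we mean an element of ${}^\delta2$ whose proper initial segments all lie in $P$.

The next definition follows \cite{dh1}.

\begin{definition}\label{Def:HL}
Let $\kappa$ be inaccessible. A rooted tree $T$ of height $\kappa$ is \emph{regular} if its levels have size less than $\kappa$, every node has incomparable successors, and every chain of size less than $\kappa$ has a least upper bound. Let $A\subseteq\kappa$ be unbounded. An \emph{$A$-strong subtree} of $T$ is a nonempty, downward closed $S\subseteq T$, closed under these least upper bounds, such that a node of $S$ has all of its immediate successors in $S$ if its height is in $A$, and exactly one otherwise.

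$\HL(d,\sigma,\kappa)$ is the following statement. For all regular trees $T_0,\ldots,T_{d-1}$ of height $\kappa$ and every $c\colon\bigcup_{\alpha<\kappa}\prod_{i<d}T_i(\alpha)\to\sigma$, there are an unbounded $A\subseteq\kappa$ and $A$-strong subtrees $S_i\subseteq T_i$ such that $c$ is constant on $\bigcup_{\alpha\in A}\prod_{i<d}S_i(\alpha)$.
\end{definition}

Every strong subtree of ${}^{<\kappa}2$ is a perfect tree.

\section{Revealing functions}\label{Sec:reveal}

In this section we assume $\GCH$, and $D$ is a class of uncountable regular cardinals.

\begin{definition}\label{Def:reveal}
Let $\delta\leq\zeta$. A set $X\subseteq{}^\zeta2$ is \emph{$\delta$-separated} if $x\mapsto x\rest\delta$ is injective on $X$. Let $F\colon{}^\zeta2\times{}^\zeta2\to[\zeta+1]^{<\omega}$ be symmetric. A \emph{$\delta$-blind pair} for $F$ is a pair $(X,Y)$ of $\delta$-separated sets such that $|X|=\delta$, $|Y|=\delta^+$, and
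\[
|\{x\in X:\delta\notin F(x,y)\}|=\delta\quad\text{for every }y\in Y.
\]
We call $F$ \emph{$D$-revealing} if it has no $\delta$-blind pair for any $\delta\in D$ with $\delta\leq\zeta$. We write $\R_D(\zeta)$ for the statement that there is a $D$-revealing function on ${}^\zeta2$.
\end{definition}

If $F_\gamma$ is such a function on ${}^\gamma2$ and $x,y$ have length at least $\gamma$, we abbreviate $F_\gamma(x\rest\gamma,y\rest\gamma)$ by $F_\gamma(x,y)$. Call $X\subseteq{}^\zeta2$ \emph{$\delta$-perfect} if $\{x\rest\delta:x\in X\}$ contains all branches of some perfect subtree of ${}^{<\delta}2$.

\begin{proposition}\label{Prop:colorings}
Suppose that $\R_D(\zeta)$ holds. There are a coloring $c_2\colon({}^\zeta2)^2\to\omega$ and an ordinal-valued coloring $c_3$ of $({}^\zeta2)^3$, with values at most $\zeta$, such that the following hold whenever $\delta\in D$, $\delta\leq\zeta$, and $X_0,X_1,X_2\subseteq{}^\zeta2$ are $\delta$-perfect.
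\begin{enumerate}
\item $c_2[X_0\times X_1]$ is infinite.
\item $c_3[X_0\times X_1\times X_2]\supseteq\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\delta\in D$ there are $2^\delta$ perfect subtrees of ${}^{<\delta}2$, each with $2^\delta$ branches. Bernstein's construction therefore gives $\pi_\delta\colon{}^\delta2\to{}^\delta2$ each of whose fibers contains $2^\delta$ branches of every perfect tree. Composing $\pi_\delta$ with surjections, we get $m_\delta\colon{}^\delta2\to\omega$ and $n_\delta\colon{}^\delta2\to\delta$ with the same property.

Let $F$ be $D$-revealing. We may assume that its values are subsets of $D$. If $X_0$ and $X_1$ are $\delta$-perfect, then
\begin{itemize}
\item[$(*)$] for every $b\in{}^\delta2$ there is $(x,y)\in X_0\times X_1$ with $\pi_\delta(x\rest\delta)=b$ and $\delta\in F(x,y)$.
\end{itemize}
Indeed, $X_0$ has a $\delta$-separated subset of size $\delta$ whose members $x$ all satisfy $\pi_\delta(x\rest\delta)=b$, and $X_1$ has a $\delta$-separated subset of size $\delta^+$. These two sets do not form a blind pair.

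Let $c_2(x,y)=\max\{m_\delta(x\rest\delta):\delta\in F(x,y)\}$, where $\max\emptyset=0$. By $(*)$, $c_2$ is unbounded on $X_0\times X_1$.

To define $c_3(x,y,z)$, list $F(x,y)$ as $\delta_1<\cdots<\delta_k$ and put $\delta_0=0$. Call an index $l\in\{1,\ldots,k\}$ \emph{active} if $z\rest\delta_{l-1}\subseteq\pi_{\delta_l}(x\rest\delta_l)$. Let $c_3(x,y,z)=n_{\delta_l}(z\rest\delta_l)$ for the largest active $l$, or $0$ if there is none.

Now fix $\tau<\delta$. Let $P$ witness that $X_2$ is $\delta$-perfect, and let $b$ be a branch of $P$. Take $(x,y)$ as in $(*)$, say with $\delta=\delta_l$. The nodes of $P$ comparable with $b\rest\delta_{l-1}$ form a perfect tree, so this tree has infinitely many branches $w$ with $n_\delta(w)=\tau$. Choose one which is not an initial segment of $\pi_{\delta_{l'}}(x\rest\delta_{l'})$ for any $l'>l$, and choose $z\in X_2$ extending it. Then $l$ is active. No $l'>l$ is active, because $\delta_{l'-1}\geq\delta$. Hence $c_3(x,y,z)=\tau$.
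\end{proof}

\begin{corollary}\label{Cor:Mahlo}
Suppose that $\kappa$ is inaccessible, $D\cap\kappa$ is stationary, and $\R_D(\zeta)$ holds for all $\zeta<\kappa$. Then there are colorings as in clauses (2) and (3) of Theorem~A for $\kappa$. In particular, $\HL(2,\omega,\kappa)$ and $\HL(3,2,\kappa)$ fail.
\end{corollary}

\begin{proof}
On each level use the colorings of Proposition~\ref{Prop:colorings}. Let $P\subseteq{}^{<\kappa}2$ be perfect. For a club of $\delta<\kappa$, every node of $P\cap{}^{<\delta}2$ has incomparable extensions in $P\cap{}^{<\delta}2$. If such a $\delta$ is in $D$, then $P(\zeta)$ is $\delta$-perfect whenever $\delta\leq\zeta<\kappa$. Given $P_0,P_1,P_2$ and a color $\tau$, choose $\delta>\tau$ in $D$ and in all three clubs. For the failure of $\HL(3,2,\kappa)$, use $\min(c_3,1)$.
\end{proof}

We now show that only inaccessible levels can obstruct the existence of revealing functions.

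\begin{lemma}\label{Lem:singular}
Suppose that $\R_D(\gamma)$ holds for all $\gamma<\zeta$, and that $\zeta$ is not an inaccessible limit point of $D$. Then $\R_D(\zeta)$ holds.
\end{lemma}

\begin{proof}
The case $\zeta=0$ is trivial. Fix a $D$-revealing $F_\gamma$ for each $\gamma<\zeta$. If $D\cap\zeta\subseteq\gamma+1$ for some $\gamma<\zeta$, then $F(x,y)=F_\gamma(x,y)\cup\{\zeta\}$ works.

Otherwise $\zeta$ is a singular cardinal. Let $\nu=\cf(\zeta)$, let $C\subseteq\zeta$ be cofinal of size $\nu$, and let $\preceq$ well-order ${}^\zeta2$ in type $\zeta^+$. For each $y$ choose an injection $e_y\colon\{x:x\preceq y\}\to\zeta$. For $x\preceq y$, let $d(x,y)=d(y,x)$ be the least element of $C$ above $e_y(x)$. Put
\[
F(x,y)=F_\nu(x,y)\cup F_{d(x,y)}(x,y).
\]

Suppose that $(X,Y)$ is a $\delta$-blind pair for $F$, where $\delta\in D\cap\zeta$. Since $F_\nu$ is revealing, $\delta>\nu$. As $\delta$ is regular, $C\cap\delta$ is bounded in $\delta$. So for each node $y$ there are fewer than $\delta$ nodes $x\preceq y$ with $d(x,y)<\delta$. Remove from $Y$ those $y$ for which some $x\in X$ satisfies $y\preceq x$ and $d(x,y)<\delta$. At most $\delta$ nodes are removed.

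For each remaining $y$, we have $d(x,y)\geq\delta$ for all but fewer than $\delta$ of the $x\in X$. Since $|C|<\delta$, there is $\gamma_y\in C\setminus\delta$ such that $\delta\notin F_{\gamma_y}(x,y)$ for $\delta$ many $x\in X$. A single $\gamma$ equals $\gamma_y$ for $\delta^+$ many $y$. Restricting $X$ and these $y$ to $\gamma$ gives a $\delta$-blind pair for $F_\gamma$, a contradiction.
\end{proof}

\begin{corollary}\label{Cor:nonMahlo}
Assume $\GCH$. If $\kappa$ is inaccessible and not Mahlo, then $\HL(2,\omega,\kappa)$ and $\HL(3,2,\kappa)$ fail.
\end{corollary}

\begin{proof}
Let $C\subseteq\kappa$ be a club of singular cardinals and let $D=\{\mu^+:\mu\in C\}$. The limit points of $D$ below $\kappa$ are singular, so $\R_D(\zeta)$ holds for all $\zeta<\kappa$ by Lemma~\ref{Lem:singular}. The tree $T=\{\emptyset\}\cup\bigcup_{\mu\in C}{}^\mu2$ is regular. Color its levels as in Proposition~\ref{Prop:colorings}.

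Let $S$ be an $A$-strong subtree of $T$, and let $\mu<\zeta$ be elements of $C$ corresponding to two levels in $A$. Then $S$ contains all immediate successors in $T$ of some $s\in{}^\mu2$, and these have length greater than $\mu^+$. Hence $S\cap{}^\zeta2$ is $\mu^+$-perfect. So neither $c_2$ nor $\min(c_3,1)$ is constant on a level product of $A$-strong subtrees.
\end{proof}

\section{Approximating a revealing function}\label{Sec:systems}

Throughout this section and the next, $\GCH$ holds, $\zeta$ is inaccessible, $D\subseteq\zeta$ is a set of \emph{inaccessible} cardinals, and $F_\gamma$ is a fixed $D$-revealing function on ${}^\gamma2$ for each $\gamma<\zeta$. Our goal is to force $\R_D(\zeta)$.

The danger in using small approximations is that a blind pair may appear in the union of a chain of them. To prevent this, an approximation will carry ideals which restrict the sets of pairs at which $\delta$ may be omitted in the future.

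Suppose that $S$ is a set of indices and that a node $u_\xi\in{}^\beta2$ is attached to each $\xi\in S$, where $\beta<\zeta$. Let $\delta\in D$ with $\delta\leq\beta$. A set $X\subseteq S$ is \emph{$\delta$-separated} if $\xi\mapsto u_\xi\rest\delta$ is injective on $X$. Blind pairs for a symmetric function $\Phi\colon S\times S\to[\zeta]^{<\omega}$ are then defined as in Definition~\ref{Def:reveal}. A \emph{row} is a function $f\colon S\to[\zeta]^{<\omega}$, and we write
\[
M_\delta(f)=\{\xi\in S:\delta\notin f(\xi)\}.
\]

\begin{definition}\label{Def:sparse}
A family $\mc A=\langle\mc A(w):w\in{}^\delta2\rangle$ of subsets of $\mc P(S)$ is \emph{sparse} if it has the following two properties.
\begin{enumerate}[label=(S\arabic*)]
\item If $X\subseteq S$ is $\delta$-separated and $|X|=\delta$, then there are at most $\delta$ nodes $w$ for which some $M\in\mc A(w)$ satisfies $|M\cap X|=\delta$.
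\item If $Y\subseteq S$ is $\delta$-separated, $|Y|=\delta^+$, the nodes $w_j$ for $j<\delta$ are distinct, and $M_j\in\mc A(w_j)$, then some element of $Y$ lies in $M_j$ for fewer than $\delta$ many $j$.
\end{enumerate}
\end{definition}

By applying (S2) to subsets of $Y$, we see that its conclusion holds for all but at most $\delta$ elements of $Y$.

\begin{lemma}\label{Lem:sparse}
\begin{enumerate}
\item Let $\mc A^0,\ldots,\mc A^n$ be sparse, and let $\mc I(w)$ be the ideal generated by $[S]^{<\delta}\cup\bigcup_{l\leq n}\mc A^l(w)$. Then $\mc I$ is sparse.
\item Let $\delta\leq\gamma\leq\beta$. For each $v\in{}^\beta2$, let $f_v$ be a row with $f_v(\xi)\supseteq F_\gamma(u_\xi,v)$ for all $\xi\in S$. Then the family $\mc A(w)=\{M_\delta(f_v):v\supseteq w\}$ is sparse.
\item Let $\Phi\colon S\times S\to[\zeta]^{<\omega}$ be symmetric, and let $\mc A(w)=\{M_\delta(\Phi(\cdot,\eta)):u_\eta\supseteq w\}$. Each of (S1) and (S2) for $\mc A$ is equivalent to the nonexistence of a $\delta$-blind pair for $\Phi$.
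\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a member of $\mc I(w)$ meets $X$ in $\delta$ points, then so does a member of some $\mc A^l(w)$. This gives (S1). For (S2), cover each $M_j$ by a set of size less than $\delta$ together with sets $M_{j,l,m}\in\mc A^l(w_j)\cup\{\emptyset\}$, where $l\leq n$ and $m<\omega$. The small sets cover at most $\delta$ points in total. For fixed $l$ and $m$, all but at most $\delta$ points of $Y$ lie in $M_{j,l,m}$ for fewer than $\delta$ many $j$. Since $\delta$ is regular and uncountable, (S2) follows.

(2) A failure of (S1) gives a set $X$ and $\delta^+$ nodes $v$ with distinct restrictions to $\delta$. The nodes $u_\xi\rest\gamma$ for $\xi\in X$ and the nodes $v\rest\gamma$ then form a $\delta$-blind pair for $F_\gamma$. As $F_\gamma$ is symmetric, a failure of (S2) also gives such a pair, with the nodes $v\rest\gamma$ on the side of size $\delta$.

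(3) Let $(X,Y)$ be a blind pair. Then $X$ and the rows $\Phi(\cdot,\eta)$ for $\eta\in Y$ violate (S1). By symmetry, $Y$ and the rows $\Phi(\cdot,\eta)$ for $\eta\in X$ violate (S2). Conversely, every violation of either property has this form.
\end{proof}

\begin{definition}\label{Def:system}
A \emph{system} is a tuple $p=(S,\beta,u,\Phi,\mc I)$ with the following properties.
\begin{enumerate}
\item $\omega\leq\beta<\zeta$, $S\subseteq\zeta^+$, and $|S|\leq|\beta|^+$. We call $S$ the \emph{support} and $\beta$ the \emph{height} of $p$.
\item $u_\xi\in{}^\beta2$ for each $\xi\in S$, and $\Phi\colon S\times S\to[\zeta]^{<\omega}$ is symmetric.
\item For each $\delta\in D$ with $\delta\leq\beta$, the family $\langle\mc I(w):w\in{}^\delta2\rangle$ is sparse and consists of ideals on $S$ containing $[S]^{<\delta}$.
\end{enumerate}
For $v\in{}^\beta2$, call a row $f$ \emph{$v$-legal} if $M_\delta(f)\in\mc I(v\rest\delta)$ for all $\delta\in D$ with $\delta\leq\beta$. We require further:
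\begin{enumerate}[resume]
\item For each $\eta\in S$, the row $\Phi(\cdot,\eta)$ is $u_\eta$-legal.
\item For each $v\in{}^\beta2$, there is a $v$-legal row.
\end{enumerate}
If $\delta\in D$ and $\delta>\beta$, then $|S|<\delta$. In this case we put $\mc I(w)=\mc P(S)$ for $w\in{}^\delta2$.

For systems $p$ and $q$, we write $q\leq p$ if $S_q\supseteq S_p$, $\beta_q\geq\beta_p$, $u^q_\xi\supseteq u^p_\xi$ for $\xi\in S_p$, $\Phi_q\supseteq\Phi_p$, and
\[
\mc I_q(w)\cap\mc P(S_p)=\mc I_p(w)\quad\text{for all }w.
\]
\end{definition}

The last requirement is automatic when $w$ is longer than $\beta_p$. By Lemma~\ref{Lem:sparse}(3), $\Phi_p$ has no blind pairs. For an ordinal $\eta$, let $p\rest\eta$ be the system of height $\beta_p$ obtained by restricting everything to $S_p\cap\eta$. Then $p\leq p\rest\eta$, and $q\leq p$ implies $q\rest\eta\leq p\rest\eta$.

To take limits of systems, we keep track of particular witnesses to clause (5).

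\begin{definition}
Let $\omega\leq\gamma\leq\beta_p$. A \emph{$\gamma$-frame} for $p$ is a family $f=\langle f_v:v\in{}^{\beta_p}2\rangle$ such that each $f_v$ is a $v$-legal row and $f_v(\xi)\supseteq F_\gamma(u_\xi,v)$ for all $\xi\in S_p$. We call $(p,f)$ a \emph{$\gamma$-framed system}. We write $(q,f')\leq(p,f)$ if $q\leq p$ and $f'_v\rest S_p=f_{v\rest\beta_p}$ for all $v\in{}^{\beta_q}2$.
\end{definition}

\begin{lemma}\label{Lem:frames}
Every system of height at least $\gamma$ has a $\gamma$-frame. If $(p,f)$ is $\gamma$-framed and $q\leq p$, then $q$ has a $\gamma$-frame $f'$ with $(q,f')\leq(p,f)$.
\end{lemma}

\begin{proof}
Enlarging the values of a legal row keeps it legal, which proves the first statement. For the second, take any $\gamma$-frame $f''$ for $q$. Let $f'_v$ agree with $f_{v\rest\beta_p}$ on $S_p$ and with $f''_v$ elsewhere. Then $M_\delta(f'_v)$ is covered by a member of $\mc I_p(v\rest\delta)$ and a member of $\mc I_q(v\rest\delta)$, so it belongs to $\mc I_q(v\rest\delta)$.
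\end{proof}

The next lemma is the heart of the argument. Its parameter $\mc A$ is needed only once, in Lemma~\ref{Lem:main}. In every other application, each $\mc A(w)$ is empty.

\begin{lemma}\label{Lem:limit}
Let $\langle(p_k,f^k):k<i\rangle$ be a decreasing sequence of $\gamma$-framed systems, where $i$ is a limit ordinal and $|i|\leq|\gamma|^+$. Write $S_k$, $\beta_k$, $\mc I_k$ for the components of $p_k$. Let $S=\bigcup_kS_k$ and $\beta=\sup_k\beta_k$. Define $u_\xi$ and $\Phi$ by taking unions, and let $f_v=\bigcup_kf^k_{v\rest\beta_k}$ for $v\in{}^\beta2$. For $\delta\in D$ with $\delta\leq\beta$ and $w\in{}^\delta2$, put
\[
\mc J(w)=\{M\subseteq S:M\cap S_k\in\mc I_k(w)\text{ for all }k<i\}.
\]
For each such $\delta$, let $\mc A$ be a sparse family with $\mc A(w)\subseteq\mc J(w)$. Let $\mc I(w)$ be the ideal generated by $[S]^{<\delta}$, by $\mc A(w)$, and by
\begin{enumerate}[label=(\alph*)]
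\item the members of $\bigcup_{k<i}\mc I_k(w)$;
\item the sets $M_\delta(\Phi(\cdot,\eta))$, where $\eta\in S$ and $u_\eta\supseteq w$;
\item the sets $M_\delta(f_v)$, where $v\supseteq w$.
\end{enumerate}
Then $p=(S,\beta,u,\Phi,\mc I)$ is a system, $f$ is a $\gamma$-frame for $p$, and $(p,f)\leq(p_k,f^k)$ for all $k<i$.
\end{lemma}

\begin{proof}
Every generator of $\mc I(w)$ lies in the ideal $\mc J(w)$. For (a) this follows from the definition of $\leq$, and for (c) from the legality of the rows in $f^k$. For (b), given $k$, choose $l\geq k$ with $\eta\in S_l$ and use clause (4) for $p_l$. It follows that $\mc I(w)\cap\mc P(S_k)=\mc I_k(w)$.

Clearly $\beta<\zeta$ and $|S|\leq|\beta|^+$. The rows $\Phi(\cdot,\eta)$ and $f_v$ are legal by construction. It remains to prove that $\mc I$ is sparse, and by Lemma~\ref{Lem:sparse}(1) we can treat (a), (b) and (c) separately. Fix $\delta$. Passing to a cofinal subsequence, we may assume that $i$ is a regular cardinal. Note that if $|S_k|\geq\delta$, then $\delta\leq\beta_k$, so $\mc I_k$ is sparse at $\delta$.

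\begin{claim}\label{Claim:J}
$\mc J$ satisfies (S1) unless $i=\delta$, and it satisfies (S2) unless $i=\delta^+$.
\end{claim}

\begin{proof}
Let $X$ be as in (S1). If $i>\delta$, then $X\subseteq S_k$ for some $k$, and we apply (S1) for $p_k$. If $i<\delta$, then any set meeting $X$ in $\delta$ points meets some $X\cap S_k$ in $\delta$ points. By (S1) for $p_k$, each $k$ accounts for at most $\delta$ nodes $w$.

Let $Y$ and $M_j$ be as in (S2). If $i\neq\delta^+$, then $|Y\cap S_k|=\delta^+$ for some $k$. Apply (S2) for $p_k$ to $Y\cap S_k$ and the sets $M_j\cap S_k$.
\end{proof}

For (a), two cases are left by the claim. If $i=\delta$, the counting argument just given still proves (S1), since each set in (a) is contained in some $S_k$. If $i=\delta^+$, then given $M_j$ for $j<\delta$ as in (S2), there is one $k$ with $M_j\in\mc I_k(w_j)$ for all $j$. Either some point of $Y$ lies outside $S_k$, and hence in no $M_j$, or (S2) for $p_k$ applies.

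For (b), the cardinal $i$ cannot equal both $\delta$ and $\delta^+$. So the claim shows that (b) satisfies at least one of (S1) and (S2). By Lemma~\ref{Lem:sparse}(3), it satisfies both.

For (c), use Lemma~\ref{Lem:sparse}(2) if $\delta\leq\gamma$. If $\delta>\gamma$, then $i\leq|\gamma|^+<\delta$, and the claim applies.
\end{proof}

Successor steps are much easier.

\begin{lemma}\label{Lem:point}
Let $q$ be a system, $\xi\in\zeta^+\setminus S_q$, $v\in{}^{\beta_q}2$, and let $h$ be a $v$-legal row. Add $\xi$ to the support, put $u_\xi=v$ and $\Phi(\alpha,\xi)=\Phi(\xi,\alpha)=h(\alpha)$ for $\alpha\in S_q$, and choose $\Phi(\xi,\xi)$ arbitrarily. Declare $M\in\mc I(w)$ if and only if $M\setminus\{\xi\}\in\mc I_q(w)$. The result is a system extending $q$.
\end{lemma}

\begin{proof}
Neither sparseness nor the legality of a row is affected by a single index.
\end{proof}

\section{Forcing $\R_D(\zeta)$}\label{Sec:forcing}

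We keep the assumptions of Section~\ref{Sec:systems} and prove the following.

\begin{theorem}\label{Thm:step}
There is a ${<}\zeta$-strategically closed, $\zeta^+$-c.c.\ poset $\bb S$ of size $\zeta^+$ which forces $\R_D(\zeta)$.
\end{theorem}

The forcing adds new elements of ${}^\zeta2$, and the revealing function must be defined on these too. We therefore tie the indices to names. By recursion on $\xi\leq\zeta^+$, we define a poset $\bb S_\xi$ and, if $\xi<\zeta^+$, an $\bb S_\xi$-name $\dot y_\xi$ for an element of ${}^\zeta2$. The conditions of $\bb S_\xi$ are the systems $p$ with $S_p\subseteq\xi$ such that, for every $\eta\in S_p$,
\[
p\rest\eta\in\bb S_\eta\quad\text{and}\quad p\rest\eta\Vdash_{\bb S_\eta}u^p_\eta\subseteq\dot y_\eta.
\]
The order is that of Definition~\ref{Def:system}. For $\eta\leq\xi$, we have $\bb S_\eta=\{p\in\bb S_\xi:S_p\subseteq\eta\}$, and $p\rest\eta\in\bb S_\eta$ for all $p\in\bb S_\xi$.

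We identify subsets of $\zeta$ with their characteristic functions. For $\eta<\zeta^+$ we have $|\bb S_\eta|\leq\zeta$, so there are only $\zeta^+$ nice $\bb S_\eta$-names for subsets of $\zeta$. By bookkeeping, we arrange that each of them is $\dot y_\xi$ for some $\xi\geq\eta$. Let $\bb S=\bb S_{\zeta^+}$.

If the systems $p_k$ in Lemma~\ref{Lem:limit} belong to $\bb S_\xi$, then so does their limit $p$. This follows by induction on $\eta\in S_p$, since $p\rest\eta$ extends every $p_k\rest\eta$ and $u^p_\eta$ is the union of the nodes $u^{p_k}_\eta$.

\begin{lemma}\label{Lem:main}
Let $\xi\leq\zeta^+$.
\begin{enumerate}
\item If $\eta\leq\xi$, $p\in\bb S_\xi$, $r\in\bb S_\eta$ and $r\leq p\rest\eta$, then $p$ and $r$ have a common extension in $\bb S_\xi$.
\item $\bb S_\xi$ is ${<}\zeta$-strategically closed.
\item If $\dot y$ is an $\bb S_\xi$-name for an element of ${}^\zeta2$, then densely many $q\in\bb S_\xi$ decide $\dot y\rest\beta_q$.
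\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\xi$, beginning with (1). Let $\gamma=\beta_p$, and fix a $\gamma$-frame $g$ for $p$. For a node $v$ of length at least $\gamma$, write $g_v$ for $g_{v\rest\gamma}$. List $S_p\setminus\eta$ increasingly as $\langle\xi_k:k<\tau\rangle$ and put $\xi_\tau=\xi$. Note that $|\tau|\leq|\gamma|^+$. We build a decreasing sequence of $\gamma$-framed systems $(q_k,f^k)$ for $k\leq\tau$ such that:
\begin{enumerate}[label=(\roman*)]
\item $q_k\in\bb S_{\xi_k}$ and $q_k\leq p\rest\xi_k$;
\item $f^k_v(\xi_l)=g_v(\xi_l)$ for all $l<k$ and all $v$;
\item $\Phi_{q_k}(\alpha,\xi_l)\supseteq g_{u_\alpha}(\xi_l)$ whenever $l<k$ and $\alpha\in S_{q_l}\setminus S_p$.
\end{enumerate}
Start with $q_0=r$ and any $\gamma$-frame. In the end, $q_\tau$ will extend both $p$ and $r$.

Suppose that $(q_k,f^k)$ is given and $k<\tau$. By (3) for $\bb S_{\xi_k}$, choose $q'\leq q_k$ in $\bb S_{\xi_k}$ which forces $\dot y_{\xi_k}\rest\beta_{q'}=v$ for some $v$. By (i), $v\supseteq u^p_{\xi_k}$. Extend $f^k$ to a $\gamma$-frame $f'$ for $q'$. Define a row on $S_{q'}$ by
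\[
h(\alpha)=\begin{cases}\Phi_p(\alpha,\xi_k)&\text{if }\alpha\in S_p,\\ f'_v(\alpha)\cup g_{u_\alpha}(\xi_k)&\text{otherwise.}\end{cases}
\]
The set $M_\delta(h)\cap S_p$ belongs to $\mc I_{p\rest\xi_k}(v\rest\delta)\subseteq\mc I_{q'}(v\rest\delta)$, and the rest of $M_\delta(h)$ is contained in $M_\delta(f'_v)$. So $h$ is $v$-legal. Obtain $q_{k+1}$ from $q'$ by Lemma~\ref{Lem:point}, adding $\xi_k$ with node $v$, row $h$ and diagonal value $\Phi_p(\xi_k,\xi_k)$. Extend $f'$ to the new index as prescribed by (ii). This is a $\gamma$-frame because $g$ is one. Since $q_{k+1}\rest\xi_k=q'$, clauses (i)--(iii) hold.

Suppose that $i\leq\tau$ is a limit ordinal. The union of the supports so far meets $S_p$ exactly in $S_p\cap\xi_i$. Obtain $(q_i,f^i)$ from Lemma~\ref{Lem:limit}, taking $\mc A(w)=\mc I_{p\rest\xi_i}(w)$. This family is sparse because $p$ is a system, and $\mc A(w)\subseteq\mc J(w)$ by (i). Clauses (ii) and (iii) persist. To see that $q_i\leq p\rest\xi_i$, we need only show that $M\cap S_p\in\mc I_p(w)$ for every generator $M$ of $\mc I_{q_i}(w)$. This is clear for small sets and for members of $\mc A(w)$. There are three other kinds of generator.
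\begin{itemize}
\item For members of $\mc I_{q_k}(w)$ with $k<i$, it follows from (i).
\item Let $M=M_\delta(\Phi_{q_i}(\cdot,\alpha))$, where $u_\alpha\supseteq w$. If $\alpha\in S_p$, use clause (4) of Definition~\ref{Def:system} for $p$. Otherwise choose $k<i$ with $\alpha\in S_{q_k}$. The part of $M\cap S_p$ below $\xi_k$ belongs to $\mc I_{q_k}(w)$, and hence to $\mc I_p(w)$. By (iii), the remaining part is contained in $M_\delta(g_{u_\alpha})\in\mc I_p(w)$.
\item Let $M=M_\delta(f^i_v)$, where $v\supseteq w$. The part of $M\cap S_p$ below $\eta$ belongs to $\mc I_r(w)$, and hence to $\mc I_p(w)$. By (ii), the remaining part is contained in $M_\delta(g_v)\in\mc I_p(w)$.
\end{itemize}
This proves (1).

For (2), apply (1) with $\eta=0$ and with $r$ a system of empty support and large height. This shows that every condition has extensions of arbitrarily large height. In the game of length $\tau<\zeta$, the second player answers her opponent's first move with a condition of some height $\gamma\geq\tau$, and she chooses a $\gamma$-frame for it. At later successor stages she repeats her opponent's move and extends her frame by Lemma~\ref{Lem:frames}. At limit stages she uses Lemma~\ref{Lem:limit}.

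For (3), start with any $q_0$. By (2), we can choose $q_{n+1}\leq q_n$ deciding $\dot y\rest\beta_{q_n}$ for each $n<\omega$. Equip these conditions with a decreasing sequence of $\omega$-frames. The limit given by Lemma~\ref{Lem:limit} has height $\sup_n\beta_{q_n}$, so it is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:step}]
By Lemma~\ref{Lem:main}, $\bb S$ is ${<}\zeta$-strategically closed and each $\bb S_\eta$ is a complete suborder of $\bb S$.

Let $\langle p_\alpha:\alpha<\zeta^+\rangle$ be conditions. If $\cf(\alpha)=\zeta$, then the support of $p_\alpha\rest\alpha$ is bounded in $\alpha$. By Fodor's lemma and the fact that $|\bb S_\eta|\leq\zeta$ for $\eta<\zeta^+$, the condition $p_\alpha\rest\alpha$ is the same for stationarily many $\alpha$. Choose $\alpha<\alpha'$ among these with $p_\alpha\in\bb S_{\alpha'}$. Then $p_\alpha\leq p_{\alpha'}\rest\alpha'$, so $p_\alpha$ and $p_{\alpha'}$ are compatible by Lemma~\ref{Lem:main}(1). Thus $\bb S$ is $\zeta^+$-c.c.

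Next we show that any $\eta<\zeta^+$ can be added to the support of any condition $p$. Suppose that $\eta\notin S_p$. Extend $p\rest\eta$ to $q\in\bb S_\eta$ deciding $\dot y_\eta\rest\beta_q$. Add $\eta$ to $q$ by Lemma~\ref{Lem:point}, with the decided node and any row legal for it. The result belongs to $\bb S_{\eta+1}$ and extends $p\rest(\eta+1)$, so it is compatible with $p$.

Let $g\subseteq\bb S$ be generic, let $y_\eta$ be the interpretation of $\dot y_\eta$, and let $\Phi=\bigcup_{p\in g}\Phi_p$. By the previous paragraph and strategic closure, every subset of $\zeta^+$ of size less than $\zeta$ is contained in the support of a member of $g$. By the chain condition and the bookkeeping, every $x\in{}^\zeta2$ in the extension is $y_{\eta(x)}$ for some $\eta(x)$. Put
\[
F(x,y)=\Phi(\eta(x),\eta(y))\cup\{\zeta\}.
\]
A $\delta$-blind pair for $F$ with $\delta<\zeta$ would give a $\delta$-blind pair for $\Phi_p$ for some $p\in g$, and there is none. Clearly $F$ has no $\zeta$-blind pair either. So $F$ is $D$-revealing, and it remains so if $\zeta$ is added to $D$.
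\end{proof}

\section{Preserving supercompactness}\label{Sec:iteration}

We now prove Theorem~A. Assume $\GCH$, and let $\kappa$ be supercompact with no inaccessible above it. In any model, let $D$ denote the class of inaccessible cardinals which are not Mahlo in that model.

Let $\bb P$ be the Easton support iteration of length $\kappa$ which forces, at each inaccessible $\zeta<\kappa$, with a poset given by Theorem~\ref{Thm:step} for $D\cap\zeta$. It is trivial at all other stages. We shall follow $\bb P$ with one more such poset at $\kappa$.

We use the standard analysis of these iterations \cite{cummings}. For each regular $\nu$, the stages up to and including $\nu$ form a $\nu^+$-c.c.\ poset of size at most $\nu^+$. The remaining stages are ${<}\mu$-strategically closed, where $\mu$ is the next inaccessible above $\nu$. Hence cofinalities and $\GCH$ are preserved. Moreover, $\bb P$ is $\kappa$-c.c.\ and has size $\kappa$.

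The hypotheses of Theorem~\ref{Thm:step} hold at each stage $\zeta$, by induction. If $\gamma<\zeta$ is inaccessible, the function added at stage $\gamma$ stays revealing, because the later stages change neither $D\cap(\gamma+1)$, nor ${}^\gamma2$, nor its subsets of size at most $\gamma^+$. All other levels below $\zeta$ are handled by Lemma~\ref{Lem:singular}. For the same reasons, $\R_D(\gamma)$ holds in the final model for all $\gamma<\kappa$.

If $\zeta$ is Mahlo, then $D\cap\zeta$ is stationary, since the least inaccessible limit point of a club in $\zeta$ is not Mahlo. So clauses (1)--(3) of Theorem~A follow from Corollaries~\ref{Cor:Mahlo} and \ref{Cor:nonMahlo}. It remains to choose the last poset so that $\kappa$ stays supercompact.

For each regular $\lambda>\kappa$, fix the ultrapower $j\colon V\to M$ by a normal fine measure on $\mc P_\kappa(\lambda)$. We have
\[
j(\bb P)=\bb P*\dot{\bb S}*\dot{\bb R},
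\]
where $\dot{\bb S}$ is the iterand at stage $\kappa$. Since $M$ is closed under $\kappa^+$-sequences, $\dot{\bb S}$ also names a poset as in Section~\ref{Sec:forcing} over $V$. The poset is determined by its functions $F_\gamma$ and its names $\dot y_\xi$, for which there are only set many possibilities. So one choice occurs for unboundedly many $\lambda$, and we use it as our last poset. Let $G*g$ be generic for $\bb P*\dot{\bb S}$, and fix one of these $\lambda$. We show that $\kappa$ is $\lambda$-supercompact in $V[G*g]$.

The model $M[G*g]$ is closed under $\lambda$-sequences in $V[G*g]$. As $M$ has no inaccessible in $(\kappa,\lambda^+]$, the poset $\bb R$ is $\lambda^+$-strategically closed in $M[G*g]$. It has $j(\kappa)$ maximal antichains there, and $|j(\kappa)|=\lambda^+$. Playing against the second player's strategy, we can therefore build in $V[G*g]$ a filter $H\subseteq\bb R$ which is generic over $M[G*g]$. Put $N=M[G*g*H]$. Then $N$ is closed under $\lambda$-sequences in $V[G*g]$, and $j$ lifts to $j\colon V[G]\to N$.

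Let $y_\eta$ and $\Phi$ be derived from $g$ as in the proof of Theorem~\ref{Thm:step}. Write $D^*$ for $j(D\cap\kappa)$. Then $D^*\cap\kappa=D\cap\kappa$, and $\kappa\in D^*$ if and only if $\kappa$ is not Mahlo in $V[G*g]$.

\begin{claim}\label{Claim:master}
Let $\xi\leq\kappa^+$, and suppose that $\xi<\kappa^+$ or $\kappa\notin D^*$. Then $j[g\cap\bb S_\xi]$ has a lower bound in $j(\bb S_\xi)$.
\end{claim}

\begin{proof}
Both $g$ and $j\rest\kappa^+$ belong to $N$. To simplify notation, identify each $\eta<\kappa^+$ with $j(\eta)$ when it is used as an index. Since conditions have size less than $\kappa$, this identifies each $p\in\bb S$ with $j(p)$.

We define in $N$ a system $m$ with height $\kappa$ and support $\xi$. Let $u^m_\eta=y_\eta$ and $\Phi_m=\Phi\rest(\xi\times\xi)$. For $\delta\in D\cap\kappa$ and $w\in{}^\delta2$, let
\[
\mc I_m(w)=\{Z\subseteq\xi:Z\cap S_p\in\mc I_p(w)\text{ for all }p\in g\}.
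\]
These families are sparse. Indeed, the set $X$ or $Y$ in a counterexample would be contained in $S_p$ for some $p\in g$. Intersecting the other sets with $S_p$ would give a counterexample for $p$, and it would lie in $V[G]$ because it has size less than $\kappa$.

For every $\eta<\kappa^+$ and $\delta\in D\cap\kappa$, the row $\Phi(\cdot,\eta)\rest\xi$ satisfies the requirement at $\delta$ for being $y_\eta$-legal. This is seen by passing to members of $g$ whose supports contain $\eta$. Every element of ${}^\kappa2\cap N$ is some $y_\eta$. So if $\kappa\notin D^*$, then $m$ is a system.

If $\kappa\in D^*$, then $|\xi|\leq\kappa$, and we must also define ideals for $w\in{}^\kappa2$. Let $\mc I_m(w)=\mc P(\xi)$ if $w=y_\eta$ for some $\eta<\xi$, and let $\mc I_m(w)=[\xi]^{<\kappa}$ otherwise. Then (S1) is clear, (S2) is vacuous, and the rows of $\Phi_m$ are legal. To get a $y_\eta$-legal row for an arbitrary $\eta<\kappa^+$, add $\kappa$ to every value of $\Phi(\cdot,\eta)\rest\xi$. So $m$ is again a system.

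Since $g$ is directed, $m\leq j(p)$ for all $p\in g\cap\bb S_\xi$. Finally, we check by induction on $\eta<\xi$ that $m\rest j(\eta)$ belongs to $j(\bb S_\eta)$ and forces $y_\eta\subseteq j(\dot y_\eta)$. Membership follows from the inductive hypothesis. The forcing statement holds because $m\rest j(\eta)$ extends $j(p\rest\eta)$ for every $p\in g\cap\bb S_\xi$, and $y_\eta$ is the union of the nodes $u^p_\eta$. Hence $m\in j(\bb S_\xi)$.
\end{proof}

We first use the claim to see that $\kappa$ is Mahlo in $V[G*g]$. Suppose that $C\subseteq\kappa$ is a club containing no inaccessible. By the chain condition, $C$ has an $\bb S_\xi$-name $\dot C$ for some $\xi<\kappa^+$. Some $p\in g\cap\bb S_\xi$ forces that $\dot C$ is a club containing no inaccessible of $V[G]$. A lower bound for $j[g\cap\bb S_\xi]$ forces $C\subseteq j(\dot C)$, and hence $\kappa\in j(\dot C)$. It also extends $j(p)$. This is a contradiction, as $\kappa$ is inaccessible in $N$.

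Thus $\kappa\notin D^*$, and Claim~\ref{Claim:master} gives a lower bound $m$ for all of $j[g]$. In $N$, the poset $j(\bb S)$ is $\lambda^+$-strategically closed and has $j(\kappa^+)$ maximal antichains, and $|j(\kappa^+)|=\lambda^+$ in $V$. As before, we build in $V[G*g]$ a filter $h\subseteq j(\bb S)$ which contains $m$ and is generic over $N$. Then $j[g]\subseteq h$, so $j$ lifts to an embedding $V[G*g]\to N[h]$. Its target is closed under $\lambda$-sequences, so $\kappa$ is $\lambda$-supercompact in $V[G*g]$. Since $\lambda$ can be taken arbitrarily large, Theorem~A is proved.

\section{$\HL$ and saturated linear orders}\label{Sec:rationals}

A classical application of the Halpern-L\"auchli theorem, due to Laver, is that any finite coloring of $\bb Q^d$ takes at most $d!$ colors on some product of copies of $\bb Q$. For inaccessible $\zeta$, let $\bb Q_\zeta$ be the $\zeta$-saturated dense linear order without endpoints of size $\zeta$. Zhang \cite{zhang} proved that an analogue of Laver's theorem for $\bb Q_\zeta$ is consistent. It too can fail at a supercompact cardinal, and as badly as possible.

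\begin{corollary}
In the model of Theorem~A, for every Mahlo cardinal $\zeta$ there is a coloring $(\bb Q_\zeta)^4\to\zeta$ which takes every color on $A_0\times A_1\times A_2\times A_3$ whenever the sets $A_i\subseteq\bb Q_\zeta$ are isomorphic to $\bb Q_\zeta$.
\end{corollary}

\begin{proof}
Realize $\bb Q_\zeta$ as ${}^{<\zeta}2$, ordered so that each node $s$ lies above all extensions of $s^\frown0$ and below all extensions of $s^\frown1$. The set of extensions of a node, its \emph{cone}, is convex.

We first show that for each copy $A$ of $\bb Q_\zeta$ there is a perfect tree all of whose nodes have extensions in $A$. By recursion on $t\in{}^{<\zeta}2$, choose a node $s_t$ and a nonempty open interval $I_t$ of $A$ contained in the cone of $s_t$. The nodes will increase and the intervals will decrease along each branch. Start with $s_\emptyset=\emptyset$. At limit stages, take the union of the earlier nodes and use saturation to find an interval.

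Given $s_t$ and $I_t$, pick $a\in I_t$ and an ordinal $\alpha<\zeta$ greater than its length. The part of $I_t$ on either side of $a$ has size $\zeta$. So two of its points, and hence an interval of $A$, lie in the cone of a single node of length $\alpha$. This gives $s_{t^\frown0},s_{t^\frown1}$ and their intervals. The two nodes are distinct, because cones are convex and $a$ lies in neither of theirs. The downward closure of $\{s_t:t\in{}^{<\zeta}2\}$ is the desired tree.

Let $c$ be as in Theorem~A(3). Color $(a_0,a_1,a_2,a_3)$ by $c(a_0\rest\alpha,a_1\rest\alpha,a_2\rest\alpha)$, where $\alpha$ is the length of $a_3$, or by $0$ if one of the other nodes is shorter than $\alpha$. Given the sets $A_i$ and a color $\tau$, take perfect trees $P_i$ for $A_i$ as above, for $i<3$. Choose $a_3\in A_3$ whose length $\alpha$ is so large that $\tau\in c[P_0(\alpha)\times P_1(\alpha)\times P_2(\alpha)]$. Extend three nodes witnessing this to elements of $A_0$, $A_1$ and $A_2$.
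\end{proof}

In Proposition~\ref{Prop:colorings}, two trees are used to locate the level $\delta$, and a third is needed to tell it apart from the other members of $F(x,y)$. We do not know whether the third tree can be avoided.

\begin{question}
Is $\HL(2,2,\kappa)$ provable in $\ZFC$ for weakly compact $\kappa$?
\end{question}

Corollary~\ref{Cor:nonMahlo} applies in $L$, but at inaccessible levels we obtained revealing functions only by forcing.

\begin{question}
Assume $V=L$, and let $D$ be the class of inaccessible cardinals which are not Mahlo. Does $\R_D(\zeta)$ hold for every $\zeta$?
\end{question}

\end{document}
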